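\documentclass{amsart}
\usepackage[cm]{fullpage}
\usepackage{amssymb,amsmath,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{corollary}{Corollary}[section]
\newtheorem{conjecture}{Conjecture}[section]
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\Rm}{\operatorname{Rm}}
\newcommand{\Vol}{\operatorname{Vol}}
\newcommand{\tr}{\operatorname{tr}}

\begin{document}

\title{Complete Ricci flows from weakly PIC1 manifolds which collapse at infinity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chau and Martens (2023) obtained a complete Ricci flow from any complete 3-manifold with nonnegative Ricci curvature whose volume ratios decay no faster than a certain non-explicit function. We show that in every dimension $n\geq3$, a complete weakly PIC1 manifold with volume growth of order greater than $n-1$ admits a complete Ricci flow. The flow exists for all time and is unique among complete weakly PIC1 flows. For short time we need only a local form of the volume condition, which also covers all uniformly noncollapsed metrics. The proof rests on an explicit bound for the curvature of a weakly PIC1 flow in terms of the volume of one ball, whose exponent is optimal up to an arbitrarily small loss.
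\end{abstract}

\maketitle

\section{Introduction}

Hamilton's Ricci flow \cite{H} deforms a Riemannian manifold $(M^n,g_0)$ according to
\begin{equation}\label{RF}
\left\{\begin{aligned}\frac{\partial g}{\partial t}&=-2\Ric(g),\\ g(0)&=g_0.\end{aligned}\right.
\end{equation}
On a compact manifold there is a unique solution for a short time \cite{H}. The same is true in the class of complete metrics of bounded curvature, by Shi \cite{Shi} and Chen and Zhu \cite{CZ}.

If the curvature of $g_0$ is unbounded, thin necks may pinch in arbitrarily short times, and one looks for a positivity condition which excludes them. A metric is \emph{weakly PIC1} if $\Rm(\omega,\bar\omega)\geq0$ for every simple complex 2-form $\omega$ with $(\omega,\omega)=0$, where $(\cdot,\cdot)$ is the complex bilinear extension of the metric. For $n=3$ this means $\Ric\geq0$. For $n\geq4$ it means that $M\times\mathbb R$ has nonnegative isotropic curvature. The following conjecture is due to Topping \cite{T}.

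\begin{conjecture}\label{conj}
If $(M^n,g_0)$, $n\geq3$, is complete and weakly PIC1, then \eqref{RF} has a smooth complete weakly PIC1 solution for a short time.
\end{conjecture}

Cabezas-Rivas and Wilking \cite{CRW} proved this for nonnegative complex sectional curvature. Lee and Topping \cite{LTo} proved it under a pinching condition; see also \cite{DLSST}. It is also known when the volumes of unit balls have a uniform positive lower bound. This is due to Hochard \cite{Ho1} and Simon and Topping \cite{ST2} for $n=3$, and to Lai \cite{L1}, Hochard \cite{Ho2} and He and Lee \cite{HL} in general. For $n=3$, Lai \cite{L2} used singular Ricci flows to produce a possibly incomplete solution with no volume assumption. Chau and Martens \cite{CM} showed that her solution is complete if $\Vol B(p,L)\geq f(L)L^3$ for large $L$, where $f$ is some function tending to zero. Their $f$ comes from a compactness argument and is not explicit, and singular Ricci flows are not available when $n\geq4$. We prove the following in all dimensions. Write $V_t(x,L)=\Vol_{g(t)}B_{g(t)}(x,L)$.

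\begin{theorem}\label{t1}
Let $(M^n,g_0)$, $n\geq3$, be complete, noncompact and weakly PIC1. Suppose that for some $q\in(n-1,n)$,
\begin{equation}\label{hyp}
\theta:=\inf_{x\in M}\ \sup_{L>0}\ \frac{V_0(x,L)}{L^q}>0 .
\end{equation}
Then \eqref{RF} has a smooth complete weakly PIC1 solution on $M\times[0,T)$, where $T=c\,\theta^{2/(n-q)}\in(0,\infty]$ and $c=c(n,q)>0$. For every $\delta>0$ it satisfies
\begin{equation}\label{est}
|\Rm|(x,t)\leq\frac{C(n,q,\delta)}{t}\left(\frac{L^n}{V_0(x,L)}\right)^{2+\delta}\quad\text{whenever}\quad t\leq c\left(\frac{V_0(x,L)}{L^q}\right)^{2/(n-q)}.
\end{equation}
In particular, if $\limsup_{L\to\infty}L^{-q'}V_0(p,L)>0$ for some $p\in M$ and $q'>n-1$, then there is a complete solution for all $t\geq0$.
\end{theorem}

The last assertion follows by taking $q<q'$, so that $\theta=\infty$. Thus the theorem of Chau and Martens holds in every dimension with $f(L)=L^{-1+\epsilon}$, for any $\epsilon\in(0,1)$, and the volume bound is needed only along a sequence of radii. Taking $L=1$ shows that \eqref{hyp} also holds for every uniformly noncollapsed metric, whatever its volume growth. Theorem \ref{t1} does not settle Conjecture \ref{conj}. Comparison with \cite{CRW} suggests that the threshold for long-time existence should be $n-2$, which our method does not reach.

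The main new tool is the following estimate. Bounds of this kind with an unspecified dependence on the volume go back to Perelman \cite[\S11]{P}, and underlie \cite{Ho1,ST1,L1}.

\begin{theorem}\label{t2}
Let $g(t)$, $t\in[0,T)$, be any complete weakly PIC1 Ricci flow on $M^n$. For every $\delta>0$, $x\in M$ and $t>0$,
\[
|\Rm|(x,t)\leq\frac{C(n,\delta)}{t}\left(\frac{t^{n/2}}{V_t(x,\sqrt t)}\right)^{2+\delta}.
\]
\end{theorem}

No exponent below $2$ is possible, as one sees at the tip of the product of the cigar soliton with $\mathbb R^{n-2}$ when $t\to\infty$.

We outline the proofs. The tensor $g+2t\Ric$ and the Hessian of a solution $u$ of the heat equation both solve the Lichnerowicz heat equation. On a weakly PIC1 flow this equation preserves nonnegativity of the sum of the two lowest eigenvalues. So if $u$ is initially Lipschitz and uniformly 2-convex, then $tR\lesssim\Delta u$ at later times. At a point of nearly maximal curvature we have $\Delta u\lesssim\sqrt R$, and this bounds $R$. We construct the initial function locally, by an Alexandrov--Bakelman--Pucci argument in the style of \cite{Ca,Br}, with constants that do not depend on the amount of collapse. The comparison is localized by an $L^1$ estimate for $\partial_t-\Delta-R$, an operator already exploited in \cite{BCRW}. (For an earlier comparison between curvature and solutions of the Lichnerowicz equation, see \cite{AC}.) This is done in \S3.

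In \S4 we build a flow on a ball of radius $r$ by repeatedly flowing and cutting off a boundary layer, as in \cite{Ho1,ST2}. Under a bound $|\Rm|\leq A/t$ we can afford to lose only slightly more than $\sqrt{At}$ in radius. The curvature bound must therefore be recovered at each step right up to the moving boundary. For this reason we prove the estimates on backward cones in space-time. The volume is propagated along such a cone by an integral bound for the scalar curvature. Since $q>n-1$ we can take $A\ll r^2$, which gives a uniform existence time. It also gives completeness, by the shrinking balls argument of \cite{CM}.

The same bound $A\ll r^2$ makes the solution canonical.

\begin{theorem}\label{t3}
In the setting of Theorem \ref{t1}, any two complete weakly PIC1 solutions of \eqref{RF} agree at all times in $[0,T)$ at which both are defined.
\end{theorem}

Uniqueness under a global bound $|\Rm|\leq C/t$ is due to Lee \cite{Lee}; see also \cite{HP}. Such a bound is not available here. We prove Theorem \ref{t3} in \S5 by a version of Kotschwar's energy method \cite{K}.

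\section{PRELIMINARIES}

We write $d_t$ and $B_t$ for distances and balls of $g(t)$, and $R$ for the scalar curvature. Constants $C,c>0$ depend only on $n$ and on the parameters fixed in the statement at hand. By a flow \emph{on the balls} $B_t(x,\varrho(t))$ we mean that the closed balls are compact and that a smooth Ricci flow is defined near their union in space-time. The eigenvalues of a symmetric tensor are denoted $\lambda_1\leq\dots\leq\lambda_n$.

We write $\Ric_2\geq-\epsilon$ if $\sec(e_1,e_2)+\sec(e_1,e_3)\geq-\epsilon$ for all orthonormal triples. This implies $\Ric\geq-C\epsilon$ and $|\Rm|\leq C(|R|+\epsilon)$. Taking $\omega=e_1\wedge(e_2+ie_3)$ shows that weakly PIC1 metrics have $\Ric_2\geq0$.

\begin{proposition}\label{dist}[Distance distortion {\cite[Lemma 8.3]{P}, \cite[Corollary 3.3]{ST1}}]
If $|\Rm|\leq K$ on $B_t(x,K^{-1/2})$, then for $a>0$,
\[
(\partial_t-\Delta)\big(d_t(x,\cdot)^2+a^2K^{-1}\big)^{1/2}\geq-C(a)\sqrt K
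\]
in the barrier sense on every compact ball about $x$. If the same curvature bound holds around a point $y$ of such a ball, then $\partial_td_t(x,y)\geq-C\sqrt K$. If $|\Rm|\leq A/t$ on $B_0(x,r)\subset\subset M$, then $B_t(x,r-C\sqrt{At})\subset B_0(x,r)$.
\end{proposition}

\begin{proposition}\label{ext}[Local existence {\cite[Corollary IV.1.2]{Ho2}, \cite{Shi}}]
Let $(N^n,h)$ be a possibly incomplete manifold with $|\Rm|\leq\rho^{-2}$. Then there is a Ricci flow starting from $h$ on $\{x:B_h(x,\rho)\subset\subset N\}\times[0,c\rho^2]$ with $|\Rm|\leq C\rho^{-2}$.
\end{proposition}

\begin{theorem}\label{pet}[Petrunin \cite{Pe}]
If $\sec\geq-\rho^{-2}$ on $B(x,2\rho)\subset\subset M^n$, then $\int_{B(x,\rho)}|\Rm|\leq C\rho^{n-2}$.
\end{theorem}

This is stated in \cite{Pe} for the scalar curvature of complete manifolds. The local form follows by completing the ball with a conformal factor depending on a smoothed distance from $x$. By Hessian comparison this changes the lower curvature bound only by a constant factor.

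The next result is a quantitative form of the argument of \cite[Lemma 4.2]{BCRW}. Let $E$ be the closed convex set of curvature operators with $\Rm(\omega,\bar\omega)+|(\omega,\omega)|\geq0$ for all simple complex 2-forms $\omega$. Along a Ricci flow put
\[
\ell(x,t)=\operatorname{dist}\big(\Rm(x,t),\,t^{-1}E\big).
\]
Elements of $E$ are weakly PIC1, and
\begin{equation}\label{ell}
\sec\geq-t^{-1}-C\ell,\qquad \Ric_2\geq-C\ell .
\end{equation}

\begin{proposition}\label{pinch}
Along any Ricci flow, $(\partial_t-\Delta)\ell\leq C|\Rm|\ell$ in the barrier sense. If $g(0)$ is weakly PIC1, then $\ell\to0$ locally uniformly as $t\to0$. On a complete weakly PIC1 flow, $\ell\equiv0$.
\end{proposition}

\begin{proof}
In an evolving orthonormal frame, $(\partial_t-\Delta)\Rm=\mathcal Q(\Rm):=2(\Rm^2+\Rm^\#)$. Suppose that $\Rm$ is strictly PIC1. Then $\Rm(\omega,\bar\omega)$ attains a minimum $m=m(\Rm)$ among simple $\omega$ with $(\omega,\omega)=1$, and $\Rm\in t^{-1}E$ exactly when $m\geq-1/t$. At a minimizer, $\Rm^\#(\omega,\bar\omega)\geq0$ by Wilking's argument \cite{W}.

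Write the minimizer as $\omega=z\wedge w/\sqrt{ab}$, where $z,w$ are Hermitian orthonormal, $(z,w)=0$, and $0<a=(z,z)\leq b=(w,w)$. Put $\omega_s=(z+s\bar z)\wedge w/\sqrt{ab}$. The function $\Rm(\omega_s,\bar\omega_s)-m|(\omega_s,\omega_s)|$ has a minimum at $s=0$. Differentiating gives $|m|/a\leq|\Rm(\omega)|/\sqrt{ab}$, so $|\Rm(\omega)|\geq|m|$. Hence
\begin{equation}\label{ode}
\mathcal Q(\Rm)(\omega,\bar\omega)\geq2m^2 .
\end{equation}
Hamilton's ODE preserves the PIC1 cone \cite{W}, and therefore its interior. By \eqref{ode} and approximation it preserves the family $t^{-1}E$.

Let $\sigma$ be the support function of $E$. Then $\ell=\sup_{|\xi|\leq1}(\langle\xi,\Rm\rangle-\sigma(\xi)/t)$. If $\xi$ attains the supremum and $\Rm_*$ is the nearest point of $t^{-1}E$, then invariance gives $\langle\xi,\mathcal Q(\Rm_*)\rangle\leq-\sigma(\xi)/t^2$. Since $|\Rm_*|\leq|\Rm|$, the first assertion follows. The second follows from Dini's theorem, because $\bigcup_tt^{-1}E$ contains the interior of the PIC1 cone.

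For the third, fix a compact region of space-time. If $C_*$ is large and $\epsilon>0$ is small, then $\Rm_\epsilon=\Rm+\epsilon e^{C_*t}\mathrm{Id}$ is strictly PIC1 and $(\partial_t-\Delta)\Rm_\epsilon\geq\mathcal Q(\Rm_\epsilon)$ there. So $m=m(\Rm_\epsilon)$ satisfies $(\partial_t-\Delta)m\geq2m^2$. As in \cite[\S2]{Ch}, apply the maximum principle to $-t\phi m$, where $\phi$ is a cutoff at a large scale built from Proposition \ref{dist}. This gives $m\geq-1/t$ where $\phi=1$. Now let $\epsilon\to0$.
\end{proof}

\begin{lemma}\label{stab}
Let $D\leq2$, and consider a flow on the balls $B_t(x,10D)$, $t\in[s,s']$, with $\sec\geq-2$. If $s'-s\leq cD^{2-n}V_s(x,D)$, then
\[
B_{s'}(x,D/2)\subset B_s(x,D)\quad\text{and}\quad V_{s'}(x,D)\geq cV_s(x,D).
\]
\end{lemma}

\begin{proof}
Put $V=V_s(x,D)$. As $s'-s$ is small, lengths and volumes grow by a factor at most $1.01$. Let $d_s(x,y)=D$, and let $E_1=B_s(x,D/10)$ and $E_2=B_s(y,D/10)$. By Theorem \ref{pet} each $E_i$ loses volume at most $C(s'-s)D^{n-2}$. So its volume is at least $cV$ at time $s'$, which proves the second assertion.

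At each time $t$, the segment inequality \cite{CC0} and Theorem \ref{pet} give
\[
\int_{E_1\times E_2}\int_{\gamma_{ab}}|\Ric|\leq CD\,V\,D^{n-2},
\]
where $\gamma_{ab}$ is the minimizing $g(t)$-geodesic from $a$ to $b$. The same holds with the volume measure of $g(s')$ on $E_1\times E_2$. Integrating in $t$, we find $a\in E_1$ and $b\in E_2$ with $d_s(a,b)-d_{s'}(a,b)\leq C(s'-s)D^{n-1}/V\leq D/100$. Thus $d_{s'}(x,y)>D/2$. The connected set $B_{s'}(x,D/2)$ therefore does not meet $\partial B_s(x,D)$.
\end{proof}

\section{proof of Theorem \ref{t2}}

We first show that a ball carries a uniformly 2-convex function if the volume grows faster than order $n-2$ outside it.

\begin{lemma}\label{convex}
There is $c_0(n)>0$ with the following property. Suppose that $\sec\geq-2$ on $B(x,5)\subset\subset M^n$, that $D\leq c_0$, and that
\[
\Vol B(x,D)\leq c_0D^{n-2}\Vol B(x,1).
\]
Then there is a smooth function $U$ supported in $B(x,2D)$, with $|U|+|\nabla U|\leq C$, such that $(\lambda_1+\lambda_2)(\nabla^2U)\geq2$ on $B(x,D)$.
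\end{lemma}

\begin{proof}
Choose a smooth domain with $B(x,4D)\subset\Omega\subset B(x,5D)$. For $0<\epsilon<1$ the operator $F_\epsilon=\lambda_1+\lambda_2+\epsilon\tr$ is a uniformly elliptic Bellman operator. By the Evans--Krylov theory \cite[Chapter 17]{GT} there is $u\in C^2(\Omega)\cap C^0(\bar\Omega)$ with $F_\epsilon(\nabla^2u)=4$ and $u|_{\partial\Omega}=0$. Clearly $u\leq0$. We claim that $u\geq-21D$.

Suppose not. For $y\in B(x,1)$ the oscillation of $\frac12d(y,\cdot)^2$ on $\Omega$ is at most $20D$. So $u+\frac12d(y,\cdot)^2$ attains its minimum at an interior point $z$. Let $\mathcal A$ be the set of all such points, and put $\Psi_s(z)=\exp_z(s\nabla u)$. For $z\in\mathcal A$, the curve $s\mapsto\Psi_s(z)$ is a minimizing geodesic from $z$ to $y$ of speed at most $2$, and $\nabla^2u(z)\geq-Cg$ by Hessian comparison. The equation then gives $(\lambda_1+\lambda_2)(\nabla^2u(z))\leq C$.

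For $0<s<1$ the triangle inequality shows that $z$ is the only minimum of $u+d(\Psi_s(z),\cdot)^2/2s$, so $\Psi_s$ is injective on $\mathcal A$. By second variation, $J(s)=d\Psi_s(z)$ is invertible for $s<1$. The symmetric matrix $S=J'J^{-1}$ satisfies $S(0)=\nabla^2u(z)$ and $S'\leq-S^2+8$. Hence $(\lambda_1+\lambda_2)(S)\leq C$ and $\lambda_n(S)\leq1/s+C$, so that
\[
(\log\det J)'=\tr S\leq\frac{n-2}{s}+C .
\]
Integrate from $D$ to $1$. Since $\Psi_1(\mathcal A)\supset B(x,1)$ and $\Psi_D(\mathcal A)\subset B(x,7D)$, the area formula gives
\[
\Vol B(x,1)\leq CD^{2-n}\int_{\mathcal A}\det J(D)\leq CD^{2-n}\Vol B(x,7D)\leq Cc_0\Vol B(x,1).
\]
This is false for small $c_0$, and the claim follows.

For $y\in B(x,3D)$ set $U_\epsilon(y)=\max_{z\in\bar\Omega}\,[u(z)-30d(y,z)^2/D]$. By the claim, every maximizer has $d(y,z)<D$. So $U_\epsilon$ is $C$-Lipschitz and semiconvex, uniformly in $\epsilon$, and $|U_\epsilon|\leq21D$. Suppose a smooth function $\varphi$ touches $U_\epsilon$ from above at $y$. Move $y$ and its maximizer $z$ along geodesics whose unit initial vectors $e,e'$ are parallel along a segment from $y$ to $z$. Second variation gives $\nabla^2\varphi(e,e)\geq\nabla^2u(e',e')-CD$. Hence $F_\epsilon(\nabla^2U_\epsilon)\geq3$ in the viscosity sense.

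A subsequential limit as $\epsilon\to0$ is semiconvex and satisfies $\lambda_1+\lambda_2\geq3$ almost everywhere. Its Riemannian convolution \cite{GW} is locally an average of its compositions with diffeomorphisms $C^2$-close to the identity. So the convolution satisfies $\lambda_1+\lambda_2\geq2$ on $B(x,2D)$. Multiply it by a cutoff with gradient at most $C/D$.
\end{proof}

The next proposition is the main estimate. The domain shrinks to the curvature scale at the final time, which will be essential in \S4.

\begin{proposition}\label{cone}
Fix $\gamma\in(0,\frac1{10})$ and $C_0\geq1$. Given $K$, put
\[
\lambda=K^{1/2+\gamma},\qquad\tau=K^{-1/2+\gamma},\qquad v=K^{-1/2+2\gamma},\qquad\varrho(t)=K^{-1/2}+\lambda|t|.
\]
Consider a flow on the balls $B_t(x,\varrho(t))$, $t\in[-\tau,0]$, with
\[
|\Rm|\leq C_0K,\qquad\sec\geq-2,\qquad\Ric_2\geq-e^{-\lambda\varrho(t)},\qquad V_{-\tau}(x,1)\geq v .
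\]
If $K\geq K_0(n,\gamma,C_0)$, then $|\Rm|(x,0)<K/C_0$.
\end{proposition}

\begin{proof}
Note that $\varrho(-\tau)\geq K^{2\gamma}$ and $\lambda\varrho\geq K^\gamma$. Write $d=d_t(x,\cdot)$. For fixed $a\in(0,1)$ put
\[
\Phi_a=\exp\Big(\tfrac14a\lambda\big[(d^2+a^2K^{-1}/100)^{1/2}-a\varrho\big]\Big).
\]
Since $\varrho'=-\lambda$ and $\lambda\gg\sqrt K$, Proposition \ref{dist} gives
\begin{equation}\label{bar}
(\partial_t-\Delta)\Phi_a\geq c\lambda^2\Phi_a,\qquad\Phi_a\geq e^{-\lambda\varrho},\qquad\Phi_a\geq1\ \text{ if }d=a\varrho,\qquad\Phi_a\leq e^{-cK^\gamma}\ \text{ if }d\leq\tfrac23a\varrho .
\end{equation}

\emph{Step 1: the comparison tensor.} The function $D^{2-n}V_{-\tau}(x,D)$ tends to $0$ with $D$ and is at least $cv$ at $D=c_0$. So there is $D\leq c_0$ with
\begin{equation}\label{D}
D^{2-n}V_{-\tau}(x,D)=c_1v,
\end{equation}
for a suitable $c_1(n)\leq c_0$. By Bishop's inequality, $D^2\geq cv=cK^\gamma\tau$. Take $U$ from Lemma \ref{convex} at time $-\tau$. Let $u$ solve the heat equation on our region, with $u(-\tau)=U$ and $|u|\leq C$. (Extend the metrics smoothly to a compact cylinder containing the region and solve a Dirichlet problem.)

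Local gradient estimates at scale $K^{-1/2}$ give $|\nabla u|^2\leq CK$ where $d\leq\frac34\varrho$. Since $(\partial_t-\Delta)|\nabla u|^2\leq0$, we get $|\nabla u|^2\leq C+CK\Phi_{3/4}$ there. So $|\nabla u|\leq C$ where $d\leq\varrho/2$. Interior estimates now give
\begin{equation}\label{hess}
|\nabla^2u|\leq C\big(\sqrt K+(t+\tau)^{-1/2}\big)\qquad\text{where }d\leq\varrho/3 .
\end{equation}
The tensors $\nabla^2u$, $\Ric$ and $g+2t\Ric$ solve the Lichnerowicz heat equation. So does
\[
H=\nabla^2u-g-2(t+\tau)\Ric .
\]
For any solution $H$ let $e(H)=\max\{0,-\lambda_1-\lambda_2\}$. Take an eigenframe of $H$, with sectional curvatures $\sec_{ij}$. In an evolving frame the reaction term for $\lambda_1+\lambda_2$ is
\[
2\sec_{12}(\lambda_1+\lambda_2)+2\sum_{k\geq3}(\sec_{1k}+\sec_{2k})\lambda_k\geq(\Ric_{11}+\Ric_{22})(\lambda_1+\lambda_2)-Ce^{-\lambda\varrho}|H|,
\]
because $2\lambda_k\geq\lambda_1+\lambda_2$. Therefore, in the barrier and distributional senses,
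\begin{equation}\label{eq}
(\partial_t-\Delta)\,e(H)\leq R\,e(H)+Ce^{-\lambda\varrho}|H| .
\end{equation}

\emph{Step 2: an $L^1$ estimate.} Define $t_1$ by $\varrho(t_1)=40D$, so that $-\tau/2<t_1<0$. Let $\Omega=B_{-\tau}(x,D)$. On $\Omega\times[-\tau,t_1]$ put
\[
b=d_t(\cdot,\partial\Omega),\qquad\psi=\big(e^{(b-D/10)/\sqrt\tau}-1\big)_+^2 .
\]
The lower Ricci bound gives $(\partial_t+\Delta)b\leq C/D$ where $b\geq D/10$. Hence $(\partial_t+\Delta)\psi\leq C\tau^{-1}(\psi+1)$. Also $\psi e^{-\lambda\varrho}\leq1$. The term $R\,e(H)$ in \eqref{eq} cancels against the derivative of the volume form, and so
\[
\frac d{dt}\int_\Omega e(H)\psi\leq\frac C\tau\int_\Omega e(H)\psi+\frac C\tau\int_\Omega|H| .
\]
Initially $e(H)=0$ on $\Omega$. With \eqref{hess} we obtain $\int_\Omega e(H)\psi\leq K^C$ at time $t_1$.

By \eqref{D} and $\tau\ll v$, Lemma \ref{stab} applies on $[-\tau,t_1]$. It gives $b\geq D/4$ on $B_{t_1}(x,D/4)$. Thus
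\[
\int_{B_{t_1}(x,D/4)}e(H)\leq K^Ce^{-cD/\sqrt\tau}\leq K^Ce^{-cK^{\gamma/2}} .
\]
On this ball $|\nabla H|\leq K^C$ by interior estimates. By Lemma \ref{stab} and volume comparison, its sub-balls have volume ratio at least $cv$. It follows that $e(H)\leq1$ on $B_{t_1}(x,D/5)$ at time $t_1$.

\emph{Step 3: the tip of the cone.} Put $H'=H+\frac12\big(g+2(t-t_1)\Ric\big)$ and $a=1/200$. Then $e(H')=0$ on $B_{t_1}(x,a\varrho(t_1))$ at time $t_1$. Moreover $H'$ satisfies \eqref{eq}, and $|H'|\leq K$ where $d\leq a\varrho$ and $t\geq t_1$. Since $\lambda^2\gg K$, the maximum principle and \eqref{bar} give $e(H')\leq CK\Phi_a$. So $e(H')\leq1$ at $(x,0)$, and hence $\tr H'\geq-n/2$ there. With \eqref{hess} this yields
\[
(2\tau+t_1)R(x,0)\leq\Delta u(x,0)\leq C\sqrt K .
\]
Thus $R(x,0)\leq CK^{1-\gamma}$, and $|\Rm|(x,0)\leq CK^{1-\gamma}<K/C_0$.
\end{proof}

\begin{corollary}\label{cor}
Let $\delta>0$. Consider a flow on the balls $B_t(x,20)$, $t\in[-1,0]$. Suppose that for some $K_1$,
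\[
|\Rm|\leq K_1,\qquad\sec\geq-2,\qquad\Ric_2\geq-\exp(-K_1^{1/2+\delta}).
\]
Then $|\Rm|(x,0)\leq C(n,\delta)V_0(x,1)^{-2-\delta}$.
\end{corollary}

\begin{proof}
Put $v=V_0(x,1)$. We claim that $B_0(x,1)\subset B_s(x,2)$ for $s\in[-cv,0]$. Going backwards in time, as long as $B_0(x,1)\subset B_s(x,3)$ we have $V_s(x,3)\geq v/2$. Lemma \ref{stab} with $D=2$ then improves the radius from $3$ to $2$, so the claim follows by continuity. Consequently $V_s(y,\rho)\geq cv\rho^n$ for $y\in B_0(x,1)$, $\rho\leq1$ and $s\in[-cv,0]$.

Choose $\gamma\leq\delta/4$ so small that $(1-6\gamma)(\frac12-2\gamma)(2+\delta)>1$. Suppose that $|\Rm|(x,0)\geq C'v^{-2-\delta}$ with $C'$ large, and start at $(y,t)=(x,0)$. Put $K=|\Rm|(y,t)$. If some point of
\[
\{(z,s):\ d_s(y,z)\leq2K^{-\gamma},\ \ t-K^{-1/2}\leq s\leq t\}
\]
has curvature greater than $2K$, move to it and repeat. The total displacement, measured in $g(0)$, is small, and the total time is much less than $v$. So the process stops at a point $(y,t)$ with $y\in B_0(x,1)$.

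Rescale lengths by $K^{3\gamma}$. The curvature at $(y,t)$ becomes $K'=K^{1-6\gamma}$, and the set above contains the cone of Proposition \ref{cone} for $K'$. The volume hypothesis holds by the choice of $\gamma$. The hypothesis on $\Ric_2$ holds because $\lambda\varrho\leq2K'^{1/2+3\gamma}\leq K_1^{1/2+\delta}$. Proposition \ref{cone} with $C_0=2$ gives a contradiction.
\end{proof}

A complete weakly PIC1 flow has $\sec\geq-1/t$ and $\Ric_2\geq0$, by Proposition \ref{pinch}. Apply Corollary \ref{cor} on $[3t/4,t]$ at the scale $\sqrt t/2$. This completes the proof of Theorem \ref{t2}.

\section{proof of Theorem \ref{t1}}

We need to control the loss of volume on balls much larger than $\sqrt t$, where Theorem \ref{pet} does not apply. The first half of the next proof follows the covering argument for the Ricci curvature in \cite{JN}. Let $\omega_n$ be the volume of the Euclidean unit ball.

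\begin{lemma}\label{int}
Fix $\gamma\in(0,1)$ and $C_0$. Let $\rho\geq1$, and suppose that $\sec\geq-2$ and $\Ric\geq-\rho^{-2}$ on $B(x,4\rho)\subset\subset M^n$. Suppose also that $|\Rm|(y)\leq C_0$ whenever $y\in B(x,3\rho)$ and $\Vol B(y,1)\geq\omega_n/2$. Then
\[
\int_{B(x,\rho)}|R|\leq C\rho^{n-1+\gamma}.
\]
\end{lemma}

\begin{proof}
Put $m=n-1+\gamma$ and $\mu=|R|\,d\mathrm{vol}$. Call $B(y,\sigma)$ \emph{admissible} if $1\leq\sigma\leq\rho$ and $B(y,3\sigma)\subset B(x,3\rho)$. Call an admissible ball \emph{regular} if $\sigma\leq\epsilon\rho$, if $B(y,\sigma/\epsilon)\subset B(x,3\rho)$, and if all balls in $B(y,\sigma/\epsilon)$ have at least $1-\epsilon$ times the Euclidean volume. Here $\epsilon$ is small and will be fixed below. Let $I$ and $I_{\rm reg}$ be the suprema of $\sigma^{-m}\mu(B(y,\sigma))$ over admissible and regular balls. Both are finite. By Theorem \ref{pet}, balls of bounded radius contribute at most $C$, so we need only consider large $\sigma$.

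Let $B(y,\sigma)$ be regular. By \cite{CC0,CC1} there are harmonic functions $u_1,\dots,u_n$ on $B(y,2\sigma)$ with $|\nabla u_a|\leq C$ and
\[
\sigma^{-n}\int_{B(y,2\sigma)}\Big(f+\sigma^2\sum_a\big[|\nabla^2u_a|^2+(\Ric+\rho^{-2}g)(\nabla u_a,\nabla u_a)\big]\Big)\leq\Psi .
\]
Here $f$ is the norm of the matrix $\langle\nabla u_a,\nabla u_b\rangle-\delta_{ab}$, and $\Psi\to0$ as $\epsilon\to0$. The part of $B(y,\sigma)$ where $f\leq1/2$ therefore has $\mu$-measure at most $C\sigma^{n-2}$.

Suppose that $z\in B(y,\sigma)$ and $f(z)>1/2$. The curvature bound and elliptic regularity show that the mean of $f$ on $B(z,1)$ is at least $c$. Its mean on $B(z,\sigma/20)$ is at most $C\Psi$. Summing the Poincar\'e inequality over dyadic radii, we find $\sigma_z\in[1,\sigma/20]$ with
\[
\sigma_z^{1-n}\int_{B(z,\sigma_z)}|\nabla f|\geq c(\sigma_z/\sigma)^\gamma .
\]
By Vitali's lemma, these points $z$ are covered by regular balls $B(z_i,5\sigma_{z_i})$ with
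\[
\sum_i(5\sigma_{z_i})^m\leq C\sigma^\gamma\int_{B(y,2\sigma)}|\nabla f|\leq C\Psi^{1/2}\sigma^m .
\]
Fix $\epsilon$ so that the right side is at most $\sigma^m/2$. Then $I_{\rm reg}\leq C+I_{\rm reg}/2$, so $I_{\rm reg}\leq C$.

We claim that every admissible ball of sufficiently large radius $\sigma$ is covered by at most $C$ regular balls, together with admissible balls whose radii satisfy $\sum\sigma_i^m\leq\sigma^m/2$. Otherwise take a sequence of counterexamples with $\sigma\to\infty$, rescale to $\sigma=1$, and pass to a Gromov--Hausdorff limit. By \cite{CC1} there are two cases. A collapsed limit has Hausdorff dimension at most $n-1$. In a noncollapsed limit, the points outside a set of dimension at most $n-2$ have tangent cone $\mathbb R^n$. By volume convergence and volume comparison, each of those points is the center of a limit of regular balls. Since $m>n-1$, in both cases the closed unit ball has a finite cover of the required kind, with $\sum\sigma_i^m<1/4$. This cover lifts to the sequence, which proves the claim. Hence $I\leq C+CI_{\rm reg}+I/2$, and $I\leq C$.
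\end{proof}

Put $\beta=n-q\in(0,1)$, and fix $\gamma\in(0,\frac1{10})$ with $\beta<(1-4\gamma)^2$. For a large parameter $r$ set
\begin{equation}\label{par}
A=r^{2-8\gamma},\qquad\Lambda=r^{1-\gamma}.
\end{equation}
Then $\Lambda/\sqrt A=r^{3\gamma}$ and $A^{1/2+\gamma}\leq r^{-\gamma}\Lambda$.

\begin{proposition}\label{improve}
There is $\Theta=\Theta(n,q)\geq\max\{1,\omega_n\}$ such that the following holds for every $C_1$ and all $r\geq r_0(n,q,C_1)$. Let $(M,g_0)$ be complete and weakly PIC1, and suppose that
\begin{equation}\label{vv}
v:=V_0(x,L)/L^n\geq\max\{\Theta L^{-\beta},\,r^{-\beta}\}.
\end{equation}
Put $\varrho(t)=A^{-1/2}+\Lambda(1-\sqrt t)$. Let $g(t)$ be a flow on the balls $B_t(x,\varrho(t))$, $t\in[0,1]$, with $g(0)=g_0$ and $|\Rm|\leq C_1A/t$. Then
\begin{enumerate}
\item $\ell\leq e^{-\Lambda\varrho(t)/50}$ on $B_t(x,\varrho(t)/2)$;
\item $V_t(x,1)\geq cv$ and $|\Rm|(x,t)\leq C(n,q,\delta)v^{-2-\delta}/t$ for all $\delta>0$, as long as $\varrho(t)\geq100$;
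\item $|\Rm|(x,1)\leq A$.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) We use a local maximum principle in the spirit of \cite{LTa}. Put
\[
\Phi=\frac{CC_1A}t\exp\Big(\frac{\Lambda}{10\sqrt t}\Big[\Big(d_t(x,\cdot)^2+\frac t{100A}\Big)^{1/2}-\varrho(t)\Big]\Big).
\]
Then $\Phi\geq\ell$ on the lateral boundary. For large $r$, Proposition \ref{dist} gives
\[
(\partial_t-\Delta)\Phi\geq\Big(\frac{\Lambda^2}{20}-\frac{\Lambda^2}{100}-C\Lambda\sqrt{C_1A}\Big)\frac\Phi t\geq C|\Rm|\Phi .
\]
The curvature is also bounded on our compact region by some constant. So $\Phi+\epsilon e^{C_*t}$ is a strict supersolution for large $C_*$. By Proposition \ref{pinch} it exceeds $\ell$ for small $t$, and hence for all $t$. Thus $\ell\leq\Phi$. This implies (1), since $\Lambda\varrho\geq r^{3\gamma}$.

(2) Consider times with $\varrho(t)\geq100$, and put $\rho(t)=\min\{L,\varrho(t)/100\}$. By \eqref{vv} and Bishop's inequality $L\geq1$, so $\rho\geq1$. Let $y\in B_t(x,3\rho(t))$ and $s\in[3t/4,t]$. Proposition \ref{dist} gives $B_s(y,10\sqrt t)\subset B_s(x,\varrho(s)/2)$, and there $\ell\leq e^{-2\Lambda}$. By \eqref{ell} and \eqref{par}, Corollary \ref{cor} applies at $(y,t)$ at the scale $\sqrt t/2$, for every $\delta\leq\gamma$. Hence Lemma \ref{int} applies to $4g(t)/t$, with $C_0$ independent of $C_1$ and $r$. It gives
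\begin{equation}\label{loss}
\int_{B_t(x,\rho)}|R|\leq C\rho^{n-1+\gamma}t^{-(1+\gamma)/2}.
\end{equation}

Now consider the ratio $V_t(x,\rho(t))/\rho(t)^n$. Since $\Ric\geq-Ce^{-2\Lambda}$, two effects act in our favor up to a total error $r^Ce^{-\Lambda}$. Decreasing the radius increases the ratio, by Bishop--Gromov, and balls of fixed radius grow as sets. The only other change comes from the volume form. So \eqref{loss} gives
\[
\frac{V_t(x,\rho(t))}{\rho(t)^n}\geq v-r^Ce^{-\Lambda}-C\int_0^t\rho(s)^{\gamma-1}s^{-(1+\gamma)/2}\,ds\geq v-C\big(L^{\gamma-1}+\Lambda^{\gamma-1}\big).
\]
Since $\beta<(1-\gamma)^2$, the right side is at least $v/2$ by \eqref{vv}, once $\Theta$ and $r$ are large. Volume comparison and Corollary \ref{cor} now give (2).

(3) Apply Proposition \ref{cone} at $(x,1)$ with $K=4A$. Its cone lies in the balls $B_t(x,\varrho(t)/2)$, and its curvature hypotheses follow from (1) and \eqref{ell}. Its volume hypothesis follows from (2), because $\varrho(1-\tau)\geq100$ and
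\[
cv\geq cr^{-\beta}\geq r^{-(1-4\gamma)^2}\geq K^{-1/2+2\gamma}.\qedhere
\]
\end{proof}

We now finish the proof of Theorem \ref{t1}. Scale so that $\theta\geq4^n\Theta$. We will construct a solution on $[0,1/3]$ such that
\begin{equation}\label{est2}
|\Rm|(x,t)\leq\frac Ct\Big(\frac{L^n}{V_0(x,L)}\Big)^{2+\delta}\quad\text{whenever}\quad V_0(x,L)\geq\Theta(3t)^{\beta/2}L^q .
\end{equation}
Fix $p\in M$. Call $r$ \emph{good} if every $x\in B_0(p,r)$ has a radius $L\leq r$ with $V_0(x,L)\geq\Theta L^q$. There are arbitrarily large good radii. Indeed, if $r$ is not good, then some $x\in B_0(p,r)$ has $L>r$ with $V_0(x,L)\geq3^n\Theta L^q$. For $y\in B_0(p,L)$ we then have $V_0(y,L)\geq3^{-n}V_0(y,3L)\geq\Theta L^q$, so $L$ is good.

Let $r$ be good and large, and put $r(t)=r/2-5\Lambda\sqrt t$. We use times $t_0=0$ and $t_{k+1}=(1+c_2/A)t_k$ for $k\geq1$, where $c_2(n)$ is small, and we put $\rho_k=\sqrt{t_k/A}$. We construct open sets $B_0(p,r)=U_1\supset U_2\supset\cdots$ and a solution of \eqref{RF} on $\bigcup_kU_k\times[0,t_k]$ such that, with $C_1=C_1(n)$,
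\begin{enumerate}
\item[(a)] $|\Rm|\leq C_1A/t$ on $U_k\times[t_{k-1},t_k]$;
\item[(b)] $B_t(p,r(t_{k-1})-2\rho_{k-1})\subset\subset U_k$ for $t\in[t_{k-1},t_k]$;
\item[(c)] $|\Rm|\leq A/t_k$ on $B_{t_k}(p,r(t_k))$ at time $t_k$.
\end{enumerate}
For $k=1$, embed a neighborhood of $\bar U_1$ isometrically in a closed manifold and flow. Choose $t_1$ so small that $|\Rm|\leq1/t$ and (b) holds, and so that some $t_k$ equals $1$.

Suppose the construction has reached $t_{k-1}<1$. Put $U_k=B_{t_{k-1}}(p,r(t_{k-1})-\rho_{k-1})$. By (c) and Proposition \ref{ext}, the flow extends smoothly to $U_k\times[t_{k-1},t_k]$ and satisfies (a). Proposition \ref{dist} gives (b).

To prove (c), let $x\in B_{t_k}(p,r(t_k))$. For large $r$ we have $\Lambda(\sqrt{t_k}-\sqrt{t_{k-1}})\geq10\rho_k$. So at every time $s\leq t_k$ the radius in (b) is at least
\[
r(t_k)+4\Lambda(\sqrt{t_k}-\sqrt s)+8\rho_k .
\]
Going backwards in time, (a) and Proposition \ref{dist} give $d_s(p,x)\leq r(t_k)+C\sqrt A(\sqrt{t_k}-\sqrt s)$. Hence the flow is defined, and satisfies $|\Rm|\leq C_1A/s$, on the balls
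\[
B_s\big(x,\ \rho_k+\Lambda(\sqrt{t_k}-\sqrt s)\big),\qquad0\leq s\leq t_k .
\]
Rescale $t_k$ to $1$. Since $r$ is good and $t_k\leq1$, condition \eqref{vv} holds for some $L$. Proposition \ref{improve}(3) gives (c), and the induction continues until $t_k=1$.

By Proposition \ref{improve}(1), $\ell\leq\exp(-cr^{3\gamma})$ along the past of every point of $B_{t_k}(p,r(t_k))$. So the lengths of curves in this ball have at most doubled since time $0$. It follows inductively that the flow is defined on $B_0(p,r/10)\times[0,1]$. Now fix $x$ and $L$. For large $r$, estimate \eqref{est2} follows from Proposition \ref{improve}(2) at a time $t_k\in[2t,3t]$; it is trivial for $t\leq t_1$. In particular, for every fixed good radius $r'$ and all large good $r$,
\begin{equation}\label{final}
|\Rm|\leq C(r')^{\beta(2+\delta)}/t\qquad\text{on }B_0(p,r')\times(0,1/3].
\end{equation}

By Chen's local estimate \cite[Theorem 3.1]{Ch} and Shi's estimates, \eqref{final} gives bounds on all derivatives of the curvature on compact subsets of $M\times[0,1/3]$, independent of $r$. A subsequence therefore converges smoothly, as $r\to\infty$, to a solution $g(t)$ of \eqref{RF}. It has $\ell\equiv0$, so it is weakly PIC1, and it satisfies \eqref{est2} and \eqref{final}. Choose $\delta$ with $\beta(2+\delta)<2$. Proposition \ref{dist} then gives $B_t(p,r'/2)\subset B_0(p,r')$ for all large good $r'$. So $g(t)$ is complete.

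Scaling back proves the theorem when $\theta<\infty$. If $\theta=\infty$, we obtain solutions on arbitrarily long intervals, all satisfying the scale-invariant estimate \eqref{est2}. The argument of the last paragraph gives a complete limit on $[0,\infty)$. This completes the proof of Theorem \ref{t1}.

\section{proof of Theorem \ref{t3}}

Let $g(t)$ and $\tilde g(t)$ be complete weakly PIC1 solutions on $[0,T_0]$, with $T_0<T$. Scale so that $\theta\geq4^n\Theta$ and $T_0\leq1/3$. Both flows have $\ell\equiv0$. So the proof of Proposition \ref{improve}(2) applies to them with $\rho\equiv L$, and both satisfy \eqref{final}.

Let $r$ be a large good radius, keep the notation \eqref{par}, and put $K=A/t$. By \eqref{final} with small $\delta$, Proposition \ref{dist} and Shi's estimates, both flows satisfy
\[
|\nabla^j\Rm|\leq C_jK^{1+j/2},\qquad V_t(\cdot,\sqrt t)\geq cr^{-1}t^{n/2}\qquad\text{on }B_0(p,r/2).
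\]
Define
\[
\zeta=r/4-\Lambda t^{1/3}-d_{g(T_0)}(p,\cdot),\qquad\sigma=-\partial_t\zeta=\tfrac13\Lambda t^{-2/3}.
\]
Then $\{\zeta\geq0\}\subset B_0(p,r/2)$ and $|\nabla\zeta|\leq1$. Also $\sigma/\sqrt K=\frac13r^{3\gamma}t^{-1/6}$, which is much larger than $\log(r/t)$. Here and below, norms and derivatives refer to $g(t)$.

Put $m=2n+2$, $h=\tilde g-g$ and $X_j=\nabla^j\Rm-\tilde\nabla^j\widetilde{\Rm}$, with the curvature taken as a $(3,1)$-tensor. Set
\[
P=\sum_{j\leq n+1}K^{-j}|\nabla^jh|^2,\qquad Q=\sum_{j\leq m}K^{-j-2}|X_j|^2+\sum_{j\leq m+1}K^{-j}|\nabla^jh|^2 .
\]
Wherever $P\leq1/4$ we have, as in \cite{K},
\begin{equation}\label{sys}
\begin{aligned}
|(\partial_t-\Delta)X_j|&\leq CK^{2+j/2}Q^{1/2}&&(j\leq m),\\
|\partial_t\nabla^jh|&\leq CK^{1+j/2}Q^{1/2}&&(j\leq m),\\
|\partial_t\nabla^{m+1}h|&\leq CK^{1+(m+1)/2}Q^{1/2}+C|\nabla X_m| .
\end{aligned}
\end{equation}
The first line is the difference of the evolution equations for the derivatives of curvature. The term $(\Delta-\tilde\Delta)\tilde\nabla^j\widetilde{\Rm}$ in it involves at most two derivatives of $h$. For the other lines, $\partial_th$ is a contraction of $X_0$. Since $\tilde\Gamma-\Gamma=\tilde g^{-1}*\nabla h$, the difference $\nabla^jX_0-X_j$ is a sum of terms
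\[
\nabla^{i_1}h*\dots*\nabla^{i_k}h*\tilde\nabla^l\widetilde{\Rm},\qquad i_1+\dots+i_k+l=j,\quad k\geq1,
\]
with bounded coefficients. The same is true of $\nabla^{m+1}X_0-\nabla X_m$, with $j=m+1$. At most one index $i_\nu$ exceeds $n+1$, and \eqref{sys} follows. The same formulas show that $|X_j|\leq CK^{1+j/2}$ and $\partial_tP\leq CK$ wherever $P\leq1/4$.

The two solutions have the same Taylor series at $t=0$, so $Q$ vanishes to infinite order there. Let $t_*\in(0,T_0]$ be maximal such that $P\leq1/4$ on $\{\zeta\geq0\}$ up to time $t_*$. For a large number $J$ put
\[
\xi=\min\{c_3\sigma\zeta,\ J+C_3A\log(1/t)\},\qquad\chi=\min\{1,(\sigma\zeta)_+\},\qquad\mathcal E(t)=t\int Q\,\chi^2e^\xi .
\]
If $c_3$ is small and $C_3$ is large, then $\partial_t\xi+C|\nabla\xi|^2+CK\leq0$ on $\{\zeta\geq0\}$. Also $\partial_t\chi\leq0$. Differentiate $\mathcal E$ using \eqref{sys} and integrate by parts. The term $|\nabla X_m|$ is absorbed by the good term from the Laplacian. The term $|\nabla\chi|^2$ multiplies only the bounded quantities $K^{-j-2}|X_j|^2$, and it is supported where $\xi\leq1$. Hence
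\[
\mathcal E'(t)\leq Ct\sigma^2r^n\leq Cr^{n+2}t^{-1/3}\qquad(t\leq t_*).
\]
Since $\mathcal E(0+)=0$, we get $\mathcal E\leq Cr^{n+2}$. Let $J\to\infty$ and apply the Sobolev embedding on balls of radius $cK^{-1/2}$, pulled back by the exponential map. The volume bound gives
\begin{equation}\label{small}
P\leq(r/t)^Ce^{-c\sigma\zeta}\qquad\text{where }\zeta\geq2K^{-1/2},\ t\leq t_* .
\end{equation}
In particular $P\leq1/100$ there.

A point with $\zeta\geq0$ at time $t_*$ had $\zeta\geq2K^{-1/2}$ at time $t_*-c/K(t_*)$, because $\sigma\gg\sqrt K$. Since $\partial_tP\leq CK$, it has $P\leq1/8$ at time $t_*$. Therefore $t_*=T_0$. Finally fix $(x,t)$ and let $r\to\infty$ through good radii. Then \eqref{small} gives $h(x,t)=0$. This completes the proof of Theorem \ref{t3}.

\begin{thebibliography}{99}
\bibitem{AC} G. Anderson and B. Chow, \emph{A pinching estimate for solutions of the linearized Ricci flow system on 3-manifolds}, Calc. Var. Partial Differential Equations 23 (2005).
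\bibitem{BCRW} R. Bamler, E. Cabezas-Rivas and B. Wilking, \emph{The Ricci flow under almost non-negative curvature conditions}, Invent. Math. 217 (2019).
\bibitem{Br} S. Brendle, \emph{Sobolev inequalities in manifolds with nonnegative curvature}, Comm. Pure Appl. Math. 76 (2023).
\bibitem{CRW} E. Cabezas-Rivas and B. Wilking, \emph{How to produce a Ricci flow via Cheeger--Gromoll exhaustion}, J. Eur. Math. Soc. 17 (2015).
\bibitem{Ca} X. Cabr\'e, \emph{Nondivergent elliptic equations on manifolds with nonnegative curvature}, Comm. Pure Appl. Math. 50 (1997).
\bibitem{CM} A. Chau and A. Martens, \emph{Pseudolocality and completeness for nonnegative Ricci curvature limits of 3D singular Ricci flows}, arXiv:2307.08088.
\bibitem{CC0} J. Cheeger and T. Colding, \emph{Lower bounds on Ricci curvature and the almost rigidity of warped products}, Ann. of Math. 144 (1996).
\bibitem{CC1} J. Cheeger and T. Colding, \emph{On the structure of spaces with Ricci curvature bounded below. I}, J. Differential Geom. 46 (1997).
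\bibitem{Ch} B.-L. Chen, \emph{Strong uniqueness of the Ricci flow}, J. Differential Geom. 82 (2009).
\bibitem{CZ} B.-L. Chen and X.-P. Zhu, \emph{Uniqueness of the Ricci flow on complete noncompact manifolds}, J. Differential Geom. 74 (2006).
\bibitem{DLSST} A. Deruelle, M.-C. Lee, F. Schulze, M. Simon and P. Topping, \emph{PIC1 pinched manifolds are flat or compact}, arXiv:2603.22086.
\bibitem{GT} D. Gilbarg and N. Trudinger, \emph{Elliptic partial differential equations of second order}, 2nd ed., Springer, 1983.
\bibitem{GW} R. Greene and H. Wu, \emph{$C^\infty$ approximations of convex, subharmonic, and plurisubharmonic functions}, Ann. Sci. \'Ecole Norm. Sup. 12 (1979).
\bibitem{H} R. Hamilton, \emph{Three-manifolds with positive Ricci curvature}, J. Differential Geom. 17 (1982).
\bibitem{HL} F. He and M.-C. Lee, \emph{Weakly PIC1 manifolds with maximal volume growth}, arXiv:1811.03318.
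\bibitem{Ho1} R. Hochard, \emph{Short-time existence of the Ricci flow on complete, non-collapsed 3-manifolds with Ricci curvature bounded from below}, arXiv:1603.08726.
\bibitem{Ho2} R. Hochard, Ph.D. thesis, Universit\'e de Bordeaux, 2019.
\bibitem{HP} S. Huang and Z. Peng, \emph{Pseudolocality and strong uniqueness for complete Ricci flows}, arXiv:2610.18364.
\bibitem{JN} W. Jiang and A. Naber, \emph{$L^2$ curvature bounds on manifolds with bounded Ricci curvature}, Ann. of Math. 193 (2021).
\bibitem{K} B. Kotschwar, \emph{An energy approach to the problem of uniqueness for the Ricci flow}, Comm. Anal. Geom. 22 (2014).
\bibitem{L1} Y. Lai, \emph{Ricci flow under local almost non-negative curvature conditions}, Adv. Math. 343 (2019).
\bibitem{L2} Y. Lai, \emph{Producing 3D Ricci flows with nonnegative Ricci curvature via singular Ricci flows}, Geom. Topol. 25 (2021).
\bibitem{Lee} M.-C. Lee, \emph{Uniqueness of Ricci flow with scaling invariant estimates}, arXiv:2503.20292.
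\bibitem{LTa} M.-C. Lee and L.-F. Tam, \emph{Some local maximum principles along Ricci flows}, Canad. J. Math. 74 (2022).
\bibitem{LTo} M.-C. Lee and P. Topping, \emph{Manifolds with PIC1 pinched curvature}, arXiv:2211.07623.
\bibitem{P} G. Perelman, \emph{The entropy formula for the Ricci flow and its geometric applications}, arXiv:math/0211159.
\bibitem{Pe} A. Petrunin, \emph{An upper bound for the curvature integral}, St. Petersburg Math. J. 20 (2009).
\bibitem{Shi} W.-X. Shi, \emph{Deforming the metric on complete Riemannian manifolds}, J. Differential Geom. 30 (1989).
\bibitem{ST1} M. Simon and P. Topping, \emph{Local control on the geometry in 3D Ricci flow}, J. Differential Geom. 122 (2022).
\bibitem{ST2} M. Simon and P. Topping, \emph{Local mollification of Riemannian metrics using Ricci flow, and Ricci limit spaces}, Geom. Topol. 25 (2021).
\bibitem{T} P. Topping, \emph{Ricci flow and PIC1}, Surveys in Differential Geometry 27 (2024); arXiv:2309.00596.
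\bibitem{W} B. Wilking, \emph{A Lie algebraic approach to Ricci flow invariant curvature conditions and Harnack inequalities}, J. Reine Angew. Math. 679 (2013).
\end{thebibliography}

\end{document}
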